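\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CPo}{\mathbb{CP}^1}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Spin Lefschetz fibrations from twisted doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arabadji and Baykur that spin Lefschetz fibrations over the $2$--sphere realize all finitely presented groups. It takes a single fiber sum of two blown-up ruled surfaces and involves no monodromy calculation. We also give a coordinate-free proof of their theorem on the geography of simply-connected spin Lefschetz fibrations.
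\end{abstract}

\maketitle

\section{Introduction}

Lefschetz fibrations with arbitrary finitely presented fundamental group were built by Amor\'os, Bogomolov, Katzarkov and Pantev \cite{ABKP}, by Korkmaz \cite{Korkmaz}, and by Akhmedov and Ozbagci \cite{AO}, following Gompf's realization of these groups by symplectic $4$--manifolds \cite{Gompf}. Arabadji and Baykur \cite{AB} showed that the total space can be taken to be spin. Our main purpose is to give a simpler proof of their result:

\begin{mthma}
Every finitely presented group is isomorphic to $\pi_1(X)$ for some spin symplectic Lefschetz fibration $X\to S^2$.
\end{mthma}

The proof in \cite{AB} starts from the explicit Matsumoto--Cadavid--Korkmaz monodromy, writes its vanishing cycles as words in the surface group, and evaluates a quadratic form on each of them. It then passes to a special presentation of the group, forms a fiber sum with many summands, and applies Stipsicz's spin criterion. We need none of these steps. We glue two copies of the fibration given by a generic pencil on $C\times\CPo$, whose fiber is a branched double cover of the curve $C$. Over a disk with three branch points, the fiber is a one-holed torus all of whose loops are null-homotopic in the total space. These tori let us remove the crossings of the relators, supply the relators with dual curves, and correct their parity. We never have to identify the spin structure, because \emph{every} quadratic form on a torus takes the value $1$.

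The second result of \cite{AB} concerns the invariants $\chi_h=\frac14(\eu+\sigma)$ and $c_1^2=2\eu+3\sigma$. It is a spin counterpart of a theorem of Baykur, Korkmaz and Simone \cite{BKS}, and a fibered counterpart of work of J.~Park \cite{Park}. Call a pair of non-negative integers $(m,n)$ \emph{admissible} if $n\equiv 8m \pmod{16}$.

\begin{mthmb}
Every admissible pair $(m,n)$ with $n\le 8(m-6)$ and $n\le\frac{16}{3}m$ is $(\chi_h,c_1^2)$ of a simply-connected spin symplectic Lefschetz fibration over $S^2$. So is every admissible pair with $n\le 2m-6$.
\end{mthmb}

For Theorem~B we keep the construction of \cite{AB}, which breeds a genus--$2$ pencil into a twisted sum of two hyperelliptic fibrations. The simplification is in the verification. A lemma on Arf invariants replaces the explicit embedding, gluing maps and tables of homology classes, and the primitivity of the fiber class of the pencil replaces the final homology calculation.

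Several ideas in our proof of Theorem~A come from earlier work. The closest construction is that of Akhmedov and Ozbagci \cite{AO}, who realize any finitely presented group by a twisted sum of two fibrations on blown-up ruled surfaces, using Luttinger surgery and Gurtas' monodromy, without addressing spin structures. Removing crossings with handles goes back to \cite{ABKP}, and killing a curve by twisting along it is Korkmaz's trick \cite{Korkmaz}. Changing the parity of a relator by adding a null-homotopic curve is used in \cite{AB}. The untwisted case of Proposition~\ref{prop:spin} below is due to Baykur and Hamada \cite{BH}.

\section{Preliminaries}

We follow \cite{GS} for Lefschetz fibrations and \cite{FM} for mapping class groups. We write $t_c$ for the right-handed Dehn twist along a simple closed curve $c$, and $P^\phi$ for the conjugate $\phi P\phi^{-1}$ of a product of twists, taken factor by factor.

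\subsection{Lefschetz fibrations and twisted doubles} \

Let $Y\to S^2$ be a Lefschetz fibration with regular fiber $F$ of genus at least $2$. Let $W$ be the complement of an open fibered neighborhood of $F$, so that $\partial W=F\times S^1$. For an orientation-preserving diffeomorphism $\phi$ of $F$, the \emph{twisted double} of $Y$ is the fiber sum
\[
Y_\phi=W\cup W,\qquad\text{glued by }(x,z)\mapsto(\phi(x),\bar z).
\]
It is a Lefschetz fibration over $S^2$, with monodromy $PP^\phi$ if $Y$ has monodromy $P$. Any Lefschetz fibration of genus at least $2$ carries a symplectic form with symplectic fibers \cite[Theorem~10.2.18]{GS}, and a spin one is automatically relatively minimal. So we need not discuss these two properties again.

\subsection{Fundamental groups of doubles} \

\begin{proposition}\label{prop:pi1}
Suppose that $Y$ has a section. Let $c_1,\dots,c_r$ be disjoint simple closed curves on $F$. Suppose that for each $j$ there is a loop $m_j$ on $F$, null-homotopic in $Y$, which crosses $c_j$ once and misses the other $c_i$. Then for $\phi=t_{c_1}\cdots t_{c_r}$ we have
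\[
\pi_1(Y_\phi)\cong\pi_1(Y)/\nc{c_1,\dots,c_r}.
\]
\end{proposition}

\begin{proof}
The section gives a disk in $W$ bounded by a meridian of $F$, so $\pi_1(W)=\pi_1(Y)$. This group is a quotient $\pi_1(F)/N$, since $W$ is obtained from $F\times D^2$ by attaching $2$--handles. By van Kampen's theorem, $\pi_1(Y_\phi)=\pi_1(F)/\nc{N,\phi(N)}$.

The map $\phi$ changes a loop by inserting copies of the $c_j^{\pm1}$, so $\phi(N)\subset\nc{N,c_1,\dots,c_r}$. Conversely, $m_j\in N$, and $\phi(m_j)$ is freely homotopic to the product $m_jc_j^{\pm1}$ formed at the crossing. Hence $c_j\in\nc{N,\phi(N)}$, and the two normal subgroups are equal.
\end{proof}

\subsection{Spin structures on doubles} \

Spin structures on a compact oriented surface correspond naturally to \emph{quadratic forms} on its first homology with $\Z_2$ coefficients, that is, to $\Z_2$--valued functions with $q(x+y)=q(x)+q(y)+x\cdot y$ \cite{Johnson}. Since $t_c(x)=x+(x\cdot c)c$, we have
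\begin{equation}\label{eq:PL}
q(t_c(x))=q(x)+(x\cdot c)\,(q(c)+1).
\end{equation}
In particular $t_c$ preserves $q$ when $q(c)=1$. A spin structure on $W$ restricts to one on each regular fiber, and so induces a quadratic form on $F$.

\begin{proposition}\label{prop:spin}
If $W$ has a spin structure whose quadratic form on $F$ is preserved by $\phi$, then this structure extends to $Y_\phi$.
\end{proposition}

\begin{proof}
Every spin structure on $F\times S^1$ is the product of one on $F$ and one on $S^1$. The gluing map preserves the first factor by hypothesis. It preserves the second because reflection preserves both the bounding and the non-bounding structure on $S^1$. So the structures on the two copies of $W$ agree along the boundary.
\end{proof}

\section{Prescribing the fundamental group}

\subsection{The building block} \

\begin{lemma}\label{lem:block}
Let $C$ be a closed Riemann surface of genus $h\ge1$, and let $d>2h$ be even. There is a Lefschetz fibration $Y\to S^2$ with a section, and a map $p\colon Y\to C$, such that
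\begin{itemize}
\item[(i)] $p$ induces an isomorphism on fundamental groups;
\item[(ii)] $p|_F$ is a double cover with $2d$ branch points;
\item[(iii)] $W$ is spin.
\end{itemize}
\end{lemma}

\begin{proof}
On $C\times\CPo$, let $H$ be the exterior tensor product of a line bundle of degree $d$ on $C$ with $\mathcal O(2)$. Both factors are very ample, so $H$ is too, and a generic pencil in $|H|$ is a Lefschetz pencil \cite{Lamotke}. Blowing up its base points gives $Y\to S^2$, with the exceptional spheres as sections. Let $p$ be the projection to $C$. Then (i) is clear.

Let $f$ be the class of $\{pt\}\times\CPo$, and let $K$ be the canonical class of $C\times\CPo$. In cohomology,
\[
H\cdot f=2,\qquad K+H=(2h-2+d)f .
\]
So $p|_F$ has degree $2$, and adjunction gives $2g(F)-2=2(2h-2)+2d$. The Riemann--Hurwitz formula now gives (ii).

Finally, $K_Y+F$ is the pullback of $K+H$, which is divisible by $2$. Thus $w_2(Y)$ is Poincar\'e dual to $F$, and it vanishes on $W$.
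\end{proof}

\subsection{The construction} \

\begin{proof}[Proof of Theorem~A]
The fundamental group of a genus--$h$ surface maps onto the free group of rank $h$ by killing $h$ of the standard generators. So we can write the given group as
\[
G=\pi_1(C)/\nc{\gamma_1,\dots,\gamma_r},
\]
where $C$ is a closed Riemann surface of positive genus and the $\gamma_j$ are closed curves in general position. Choose disjoint small disks in $C$: one around each crossing, and two more, $D_j'$ and $D_j''$, centered at ordinary points of each $\gamma_j$.

Take $Y$ from Lemma~\ref{lem:block}, with $2d$ at least three times the number of disks. Fix any spin structure on $W$, and let $q$ be its quadratic form on $F$. An isotopy of $C$ can carry a finite set to any other of the same size. After moving the curves and disks by such an isotopy, we may assume that each disk has exactly three branch points in its interior, and that no other branch point lies on the curves or disks. The preimage in $F$ of each disk is then a one-holed torus. By (i), all loops in these tori are null-homotopic in $Y$.

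Outside the disks, the $\gamma_j$ form a collection of disjoint arcs. Choose a lift of each arc to $F$. We join the ends of the lifts inside the tori, pairing them as they are paired in $C$.

\begin{enumerate}
\item Over a crossing there are two pairs of ends. Join the first pair by a non-separating arc. Its complement in the torus is connected, so we can join the second pair by an arc disjoint from it.

\item Over $D_j'$, join the two ends by a non-separating arc. Let $m_j$ be a loop in this torus that crosses the arc once.

\item Over $D_j''$, join the two ends by a boundary-parallel arc.
\end{enumerate}
We obtain disjoint simple closed curves $c_1,\dots,c_r$ on $F$.

Suppose that $q(c_j)=0$ for some $j$. If $x,y$ is a basis for the mod $2$ homology of the torus over $D_j''$, then $q(x)+q(y)+q(x+y)=1$. So this torus contains a simple closed curve $e$ with $q(e)=1$, which we can take disjoint from the boundary-parallel arc. Replace $c_j$ by its band sum with $e$ inside the torus. This changes $q(c_j)$ to $q(c_j+e)=1$. We may therefore assume that $q(c_j)=1$ for all $j$.

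Let $\phi=t_{c_1}\cdots t_{c_r}$ and $X=Y_\phi$. By \eqref{eq:PL}, $\phi$ preserves $q$, so $X$ is spin by Proposition~\ref{prop:spin}. The loop $p(c_j)$ differs from $\gamma_j$ only inside disks, so the two are freely homotopic. Proposition~\ref{prop:pi1}, applied with the loops $m_j$, gives
\[
\pi_1(X)\cong\pi_1(Y)/\nc{c_1,\dots,c_r}\cong\pi_1(C)/\nc{\gamma_1,\dots,\gamma_r}=G.\qedhere
\]
\end{proof}

\begin{remark}
The pencil has $H^2=4d$ base points, so $\eu(X)=12d$ and $\sigma(X)=-8d$. Thus each $G$ is realized with $(\chi_h,c_1^2)=(d,0)$ for every sufficiently large even $d$.
\end{remark}

\section{Geography in the simply-connected case}

We now prove Theorem~B. We use the following standard facts.

\begin{enumerate}
\item[(a)] Attach a $2$--handle to $\Sigma\times D^2$ along a simple closed curve $c$ in a boundary fiber, with framing $\pm1$ relative to the fiber. The spin structure with quadratic form $q$ extends over the handle if and only if $q(c)=1$ \cite{Stipsicz,BHM}.
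\item[(b)] A hyperelliptic genus--$g$ Lefschetz fibration over $S^2$ with $\ell$ vanishing cycles, all non-separating, has signature $-\frac{g+1}{2g+1}\,\ell$ \cite{Endo}.
\item[(c)] There is a genus--$2$ Lefschetz pencil on $T^2\times S^2$ with four base points and eight critical points \cite{Hamada}; see also \cite{BH}.
\end{enumerate}

\subsection{The building blocks} \

Fix an odd $g\ge5$. Let $u_1,\dots,u_{2g+1}$ be the standard chain of curves on the closed surface $\Sigma_g$, and put $t_i=t_{u_i}$. The classes $u_1,\dots,u_{2g}$ form a basis of $H_1(\Sigma_g;\Z_2)$, and we let $q_0$ be the quadratic form equal to $1$ on each of them. Since $u_{2g+1}=u_1+u_3+\dots+u_{2g-1}$ and $g$ is odd, $q_0(u_{2g+1})=1$ as well.

The first block is a version of \cite[Lemma~4]{BKS}. Put $x_i=t_{i+1}t_it_{i+1}^{-1}$.

\begin{lemma}\label{lem:hyp}
In $\M(\Sigma_g)$ there is a relation $t_1^{2g+2}t_3^{2g+2}R=1$, where $R$ is a product of $4g$ twists that includes $x_1,\dots,x_{2g}$. Each of these twists is conjugate to some $t_i$ in the group generated by $t_1,\dots,t_{2g+1}$.
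\end{lemma}

\begin{proof}
Let $U=t_1\cdots t_{2g+1}$ and $\bar U=t_{2g+1}\cdots t_1$. The braid relations give $t_{i+1}t_i=t_ix_i=x_it_{i+1}$, and therefore
\begin{align*}
U^2&=t_1(t_2t_1)(t_3t_2)\cdots(t_{2g+1}t_{2g})\,t_{2g+1}\\
&=t_1(t_1x_1)(t_2x_2)\cdots(t_{2g}x_{2g})\,t_{2g+1}=t_1^{2g+2}x_1\cdots x_{2g}.
\end{align*}
They also give $Ut_iU^{-1}=t_{i+1}$ for $i\le 2g$, so conjugating by $U^2$ yields $U^2=t_3^{2g+2}(x_1\cdots x_{2g})^{U^2}$. A consequence of the braid relations remains true when read backwards. Hence $\bar U^2=R_0\,t_3^{2g+2}$, where $R_0$ is a product of $2g$ conjugates of the $t_i$.

The product $\bar UU$ is the hyperelliptic involution, which commutes with every $t_i$. So $\bar U^2U^2=(\bar UU)^2=1$. Permuting cyclically, we get the relation with $R=x_1\cdots x_{2g}R_0$.
\end{proof}

From now on, $Y$ denotes the fibration given by this relation. It is hyperelliptic with $8g+4$ non-separating vanishing cycles, so $\sigma(Y)=-4(g+1)$ by (b). By \eqref{eq:PL}, $q_0$ equals $1$ on all of the vanishing cycles. By (a), $W$ has a spin structure inducing $q_0$.

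The second block is the complement $V$ of a tubular neighborhood of a regular fiber $A$ of the pencil in (c). It is a Lefschetz fibration over the disk. Its fiber $S$ has genus $2$ and four boundary curves $\delta_1,\dots,\delta_4$, which are meridians of $A$. Its monodromy is a product $Q$ of eight twists, with
\[
Q=\Delta:=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}\quad\text{in }\M(S).
\]
Fix a spin structure on $T^2\times S^2$, and let $q_S$ be the form it induces on $S$. A ball around a base point is a $2$--handle attached to $S\times D^2$ along some $\delta_j$. Its framing is $\pm1$, because the fibers meet the boundary of the ball in Hopf circles. So $q_S(\delta_j)=1$ for all $j$, by (a).

\subsection{The construction} \

To fit the blocks together we use the following lemma.

\begin{lemma}\label{lem:match}
Let $q,q'$ be quadratic forms on a closed surface with the same Arf invariant. Suppose that they agree on two disjoint curves $a,b$ whose union has connected complement. Then $q'=q\circ t_v$ for some simple closed curve $v$ disjoint from $a\cup b$.
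\end{lemma}

\begin{proof}
The difference of the forms is linear, so $q'(x)=q(x)+x\cdot v$ for some mod $2$ class $v$. Equivalently, $q'(x)=q(x+v)+q(v)$. The Arf invariant of a form is the value it takes most often, so
\begin{equation}\label{eq:arf}
\Arf(q')=\Arf(q)+q(v).
\end{equation}
Hence $q(v)=0$. Since $a\cdot v=b\cdot v=0$, we can represent $v$ by a multicurve in the complement of $a\cup b$. As this complement is connected, band sums turn the multicurve into a single curve. Now apply \eqref{eq:PL}.
\end{proof}

Glue to $S$ a connected surface of genus $g-5$ with four boundary curves, obtaining a closed surface $F$ of genus $g$. The group $H_1(S;\Z_2)$ injects into $H_1(F;\Z_2)$, so $q_S$ extends to a quadratic form $q$ on $F$. Adding $x\mapsto x\cdot\delta_1$ to $q$ leaves its restriction to $S$ unchanged, and changes its Arf invariant by $q(\delta_1)=1$, as in \eqref{eq:arf}. So we may assume that $\Arf(q)=\Arf(q_0)$.

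Each of $u_1\cup u_3$, $\delta_1\cup\delta_2$ and $\delta_3\cup\delta_4$ has connected complement. Thus there are orientation-preserving diffeomorphisms $\alpha,\beta\colon\Sigma_g\to F$ taking $(u_1,u_3)$ to $(\delta_1,\delta_2)$ and to $(\delta_3,\delta_4)$, respectively. By Lemma~\ref{lem:match}, we can arrange that $\alpha^*q=\beta^*q=q_0$. Identify $F$ with $\Sigma_g$ by $\alpha$, and set $\phi=\alpha^{-1}\beta$. Then $\phi$ preserves $q_0$, and $q_0$ restricts to $q_S$ on $S$. After a cyclic permutation in the first summand, $Y_\phi$ has monodromy
\[
R\,t_1^{2g+2}t_3^{2g+2}\cdot(t_1^{2g+2}t_3^{2g+2}R)^\phi=R\,\Delta^{2g+2}R^\phi .
\]
For $0\le k\le 2g+2$, let $Z_{g,k}$ be the Lefschetz fibration with monodromy
\[
R\,Q^k\Delta^{2g+2-k}R^\phi=1 .
\]

This substitution is the breeding operation of \cite{Baykur,BH}. It removes from $Y_\phi$ $k$ disjoint copies of the Lefschetz fibration $V_0$ over the disk with fiber $S$ and monodromy $\Delta$, and glues in $k$ copies of $V$. The boundaries of $V_0$ and $V$ are the same open book, with page $S$.

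\subsection{The spin structure} \

By Proposition~\ref{prop:spin}, $Y_\phi$ has a spin structure inducing $q_0$ on the fiber. The spin structures on $\partial V_0$ and $\partial V$ therefore both induce $q_S$ on a page. A page carries all of the first homology of an open book, so a spin structure on the open book is determined by its restriction to a page. Hence the two structures agree, and $Z_{g,k}$ is spin.

\subsection{The fundamental group} \

The group $\pi_1(Z_{g,k})$ is a quotient of $\Gamma=\pi_1(\Sigma_g)/\nc{\text{vanishing cycles}}$. Choose an arc in the chain that runs through all of its crossings, and use it to join the $u_i$ to a base point. The resulting loops generate $\pi_1(\Sigma_g)$. The twist curve $t_{i+1}(u_i)$ of $x_i$ gives the relation $u_{i+1}=u_i^{\pm1}$. So $\Gamma$ is cyclic, generated by $u_1=\delta_1$. It suffices to show that $\delta_1$ is homologous to an integral combination of vanishing cycles.

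If $k=0$, then $\delta_1$ is itself a vanishing cycle. If $k>0$, the vanishing cycles include those of $Q$, and the quotient of $H_1(S;\Z)$ by their span is $H_1(V;\Z)$. The class of $A$ has square $4$ in the even unimodular lattice $H_2(T^2\times S^2;\Z)$, so it is primitive. Thus some closed oriented surface has intersection number $1$ with $A$, and the meridian $\delta_1$ is null-homologous in $V$. In both cases $\Gamma=1$.

\subsection{The geography} \

Counting twists gives
\[
\eu(Z_{g,k})=4-4g+2(8g+4)+4k=12(g+1)+4k.
\]
The manifold $V_0$ is the disk bundle of Euler number $-4$ over a genus--$2$ surface, so $\sigma(V_0)=-1$. Also $\sigma(V)=\sigma(T^2\times S^2)-1=-1$. By Novikov additivity, $\sigma(Z_{g,k})=2\sigma(Y)=-8(g+1)$. Therefore
\[
\chi_h(Z_{g,k})=g+1+k,\qquad c_1^2(Z_{g,k})=8k.
\]

\begin{proof}[Proof of Theorem~B]
Given an admissible pair $(m,n)$, put $k=n/8$ and $g=m-k-1$. Admissibility says that $k$ is a non-negative integer and that $g$ is odd. The inequality $n\le8(m-6)$ says that $g\ge5$, and $n\le\frac{16}{3}m$ says that $k\le2g+2$. So $Z_{g,k}$ is defined and realizes $(m,n)$.

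An admissible pair with $n\le2m-6$ satisfies both inequalities unless it is $(4,0)$. That pair is realized by the elliptic Lefschetz fibration on the simply-connected spin surface $E(4)$.
\end{proof}

\end{document}
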